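\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maker--Breaker Percolation Games:\\ A Chessboard Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(p,q)$-percolation game on $\mathbb{Z}^2$, Maker protects $p$ edges per turn, Breaker deletes $q$ edges per turn, and Breaker tries to cut the origin off from infinity. Day and Falgas-Ravry proved that Maker wins if $p\geq 2q$ and that Breaker wins if $q\geq 2p$.

We give a short, self-contained proof of both statements, in which the two players use the same strategy. The stronger player colours the faces of the lattice like a chessboard, and blocks every edge leaving a component of the opponent, except for at most four edges lying on two black squares. Counting the vertices and edges of a tree shows that this takes at most two edges for each edge the opponent plays.
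\end{abstract}

\section{Introduction}\label{section: introduction}
Write $\mathbb{Z}^2$ for the square lattice and $\mathbf{0}$ for its origin. This paper concerns the following game, introduced by Day and Falgas-Ravry~\cite{DFR2}.

\begin{definition}[$(p,q)$-percolation game]
Maker and Breaker alternately claim edges of $\mathbb{Z}^2$ that nobody has claimed before. Maker starts, and takes $p$ edges per turn. Breaker takes $q$ edges per turn, and his edges are deleted from the lattice. If the component of $\mathbf{0}$ in the remaining graph ever becomes finite, then Breaker has won. Maker wins if this never happens.
\end{definition}

By translation invariance, any other vertex could play the part of $\mathbf{0}$. The same rules define a game on any infinite connected rooted graph.

\subsection{Main results}
The main result of~\cite{DFR2} consists of the following two theorems, of which we give a new proof.

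\begin{theorem}\label{theorem: maker}
For all positive integers $p,q$ with $p\geq 2q$, Maker can win the $(p,q)$-percolation game on $\mathbb{Z}^2$.
\end{theorem}

\begin{theorem}\label{theorem: breaker}
For all positive integers $p,q$ with $q\geq 2p$, Breaker can win the $(p,q)$-percolation game on $\mathbb{Z}^2$.
\end{theorem}

Our proof also shows that Breaker can confine the component of the origin to $[-p,p]^2$. No smaller square centred at the origin will do, as Maker may open with a straight path of length $p$.

\subsection{Background and discussion}
The percolation game is an infinite version of the Shannon switching game, solved by Lehman~\cite{Lehman}, with a bias in the sense of Chv\'atal and Erd\H{o}s~\cite{CE}. The factor $2$ comes from an observation in~\cite{DFR1}: a connected set of $s$ lattice edges has at most $2s+4$ boundary edges. A player with twice the opponent's power can thus hope to wall in each of the opponent's components, apart from a gap of four edges. The difficulty is to keep the gaps in harmless places while the components grow and merge.

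Day and Falgas-Ravry~\cite[Theorem~4.1]{DFR1} achieved this for a `double-response game' on a strip. They list the permitted shapes of a gap, called brackets, treat separately the components that touch a side of the strip, and check case by case how one new edge can affect the position. A further auxiliary game handles turns consisting of several edges. Wallwork~\cite{Wallwork} later carried this method over to the triangular grid. In~\cite{DFR2}, Theorem~\ref{theorem: maker} is deduced directly from the strip result. Theorem~\ref{theorem: breaker} is obtained by playing strip games along the sides of $4(p+2)^{8p}$ nested annuli, together with a box game on their corners.

Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1} found a second proof of Theorem~\ref{theorem: breaker}. They pass to a game in which Maker must stay connected but may save moves for later, and force her to waste some of those moves. They obtain more: Breaker wins quickly, he wins even if Maker has a head start, and for large $p$ he only needs $q\geq(2-\frac1{14}+o(1))p$. In~\cite{DMS2} they gave potential-function proofs for the pairs $(p,q)=(2,1)$ and $(1,2)$. We know of no earlier proof of Theorem~\ref{theorem: maker} for general $q$ that avoids the analysis of brackets.

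We take from~\cite{DFR1} the idea of answering $r$ edges by $2r$ edges so as to leave each component a gap of size four, and from~\cite{DFR2} Maker's opening move. Our contribution is a rule for placing the gap, based on the familiar chessboard partition of the lattice into $4$-cycles. One count verifies the rule for a whole turn, regardless of the shapes of the components, so there are no cases to check. The rule also separates any two sufficiently distant sets, and not just the sides of a strip. This removes the need for annuli and box games.

\subsection{Organisation of the paper}
Section~\ref{section: separation} describes and analyses the strategy. Theorems~\ref{theorem: maker} and~\ref{theorem: breaker} are deduced in Section~\ref{section: lattice}. These two sections rely on no earlier result. Section~\ref{section: concluding} records some by-products and a question.

\subsection{Notation}
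An edge is \emph{free} if neither player has claimed it. We write $\|\cdot\|$ for the $\ell_\infty$-norm. The dual lattice $(\mathbb{Z}^2)^\star$ is the translate of $\mathbb{Z}^2$ by $(\frac12,\frac12)$. Each edge $e$ of $\mathbb{Z}^2$ is crossed by exactly one dual edge, denoted by $e^\star$.

\section{The separation game}\label{section: separation}
The following game extends the double-response game of~\cite{DFR1}. We give the players new names, since each of Maker and Breaker will appear in both roles.

\begin{definition}[$k$-separation game]
Let $k$ be a positive integer and let $A,B\subseteq\mathbb{Z}^2$. In each round of the \emph{$k$-separation game for $(A,B)$}, Builder chooses $r\in\{0,1,\ldots,k\}$ and claims $r$ free edges of $\mathbb{Z}^2$, after which Blocker claims at most $2r$ free edges. Builder wins on completing a path from $A$ to $B$.
\end{definition}

\begin{proposition}\label{proposition: separation}
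If $\|u-v\|>k$ for all $u\in A$ and $v\in B$, then Blocker can stop Builder from ever winning the $k$-separation game for $(A,B)$. This remains true if arbitrary free edges are handed to Blocker at the start of any round.
\end{proposition}

Colour the unit square $[x,x+1]\times[y,y+1]$ black when $x+y$ is even, and call the $4$-cycle bounding a black square a \emph{tile}. Every edge lies in exactly one tile, every vertex lies on exactly two tiles, and vertices $u,v$ of the same tile satisfy $\|u-v\|\leq1$.

A \emph{cluster} is the vertex set of a component of the graph on $\mathbb{Z}^2$ formed by Builder's edges. Clusters are finite, and isolated vertices count as clusters. An \emph{exit} of a cluster $C$ is a free edge with exactly one end in $C$. Fix a linear order on $\mathbb{Z}^2$ in which the vertices of $A\cup B$ precede all the others, and let the \emph{anchor} $a(C)$ be the first vertex of $C$ in this order.

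\begin{definition}[Tidy cluster]
A cluster is \emph{tidy} if all its exits lie in the two tiles through its anchor, with at most two exits in each.
\end{definition}

Blocker's strategy is to keep every cluster tidy. For example, suppose Builder opens with the straight path from $(0,0)$ to $(0,s)$, and that its anchor is $(0,0)$. Of its $2s+4$ exits, two lie on the boundary of $[0,1]^2$ and two on the boundary of $[-1,0]^2$, and Blocker claims the other $2s$. The next lemma shows that no merger of $s+1$ clusters costs more than this.

\begin{lemma}\label{lemma: merge}
Suppose that all clusters are tidy, and that Builder then takes a turn. Let $C$ be a cluster of the new position, and let $C_0,\ldots,C_s$ be the old clusters whose union it is. Then:
\begin{enumerate}[(i)]
\item $\|a(C_i)-a(C_j)\|\leq s$ for all $i,j$;
\item Blocker can make $C$ tidy by claiming at most $2s$ edges.
\end{enumerate}
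\end{lemma}

\begin{proof}
Choose $s$ of Builder's new edges that join up $C_0,\ldots,C_s$, and regard them as a tree $T$ whose vertices are these $s+1$ clusters. Before the turn, each edge of $T$ was an exit of both the clusters it joins. As these were tidy, the tile containing that edge passes through both of their anchors. Neighbours in $T$ therefore have anchors at distance at most $1$, which gives~(i).

For a tile $Q$, let $n_Q$ be the number of clusters $C_i$ with anchor on $Q$, and let $m_Q$ be the number of edges of $T$ in $Q$. By the previous paragraph, these clusters and edges form a subgraph of $T$. It is a forest, so it has $c_Q=n_Q-m_Q$ components. Every anchor is on two tiles and every edge is in one, whence
\begin{equation}\label{equation: count}
\sum_Q c_Q=2(s+1)-s=s+2.
\end{equation}

Before the turn, the numbers of exits of $C_0,\ldots,C_s$ in $Q$ summed to at most $2n_Q$. Each edge of $T$ in $Q$ contributed $2$ to this sum and is no longer free. Since every exit of $C$ was an exit of some $C_i$, it follows that $C$ has at most $2n_Q-2m_Q=2c_Q$ exits in $Q$.

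The anchor of $C$ is the anchor of some $C_i$, so $c_Q\geq1$ for each of the two tiles $Q$ through $a(C)$. In each of these, Blocker claims at most $2c_Q-2$ exits so as to leave at most two. In every other tile $Q$, Blocker claims all the exits, of which there are at most $2c_Q$. Now $C$ is tidy, and by~\eqref{equation: count} Blocker has used at most $2(s+2)-4=2s$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: separation}]
We show by induction that Blocker can ensure that, before each of Builder's turns, all clusters are tidy and none meets both $A$ and $B$. This holds at the start, when the clusters are single vertices. Giving an edge to Blocker changes no cluster and creates no exit, so it never spoils either property.

Suppose Builder now claims $r\leq k$ edges. Each edge causes at most one merger of two clusters, so the numbers $s$ in Lemma~\ref{lemma: merge}, summed over all clusters of the new position, total at most $r$. An old cluster that meets $A$ avoids $B$, and hence has its anchor in $A$ by the choice of the order. Likewise, an old cluster that meets $B$ has its anchor in $B$. Two such anchors are at distance more than $k$, so by Lemma~\ref{lemma: merge}(i) no new cluster meets both $A$ and $B$. By Lemma~\ref{lemma: merge}(ii), Blocker can make all clusters tidy again with at most $2r$ edges.
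\end{proof}

\section{The square integer lattice}\label{section: lattice}
In both proofs the stronger player acts as Blocker. Any edges that this player claims beyond those required by the strategy are regarded as handed to Blocker.

\begin{proof}[Proof of Theorem~\ref{theorem: maker}]
Maker includes in her first turn the $q$ edges of the straight path $P$ from $(0,0)$ to $(0,q)$. Identifying each edge $e$ with $e^\star$, she then plays as Blocker in the $q$-separation game on $(\mathbb{Z}^2)^\star$ for
\[
A=\{(x,y)\in(\mathbb{Z}^2)^\star:\ y\leq-\tfrac12\},\qquad
B=\{(x,y)\in(\mathbb{Z}^2)^\star:\ y\geq q+\tfrac12\}.
\]
These sets are at distance $q+1$ and $p\geq2q$, so by Proposition~\ref{proposition: separation} she can ensure that Breaker's dual edges never contain a path from $A$ to $B$.

We finish with the standard duality argument. Suppose that the component $K$ of the origin becomes finite. It contains $P$, and all edges with exactly one end in $K$ belong to Breaker. Each face of $\mathbb{Z}^2$ has an even number of such edges on its boundary. Their duals thus form a finite graph with even degrees, which splits into edge-disjoint cycles. The vertical ray going up from $(0,q)$ starts in $K$ and eventually stays outside it, so one of these cycles crosses the ray an odd number of times. That cycle crosses the whole $y$-axis an even number of times and does not cross $P$, so it also crosses the axis below the origin. It therefore meets both $A$ and $B$, a contradiction.
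\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: breaker}]
Let $A=\{\mathbf{0}\}$ and $B=\{v\in\mathbb{Z}^2:\|v\|=p+1\}$, and let $S$ be the set of edges with both ends in $[-p-1,p+1]^2$. Breaker plays as Blocker in the $p$-separation game for $(A,B)$, pretending that all edges outside $S$ were handed to him at the start and ignoring Maker's moves there. He can afford this because $q\geq2p$. He spends his spare moves on free edges of $S$ for as long as there are any.

After finitely many rounds no edge of $S$ is free. By Proposition~\ref{proposition: separation}, no path in $S$ from $\mathbf{0}$ to $B$ belongs entirely to Maker, so every such path contains a deleted edge. The component of the origin is then contained in $[-p,p]^2$.
\end{proof}

\section{Concluding remarks and open questions}\label{section: concluding}
Day and Falgas-Ravry~\cite{DFR2} asked how small Breaker can keep the component of the origin when $q=2p$. Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1} showed that he can win within $40$ rounds for every $p$, and within $3$ rounds for $p\geq29$. Keeping clusters tidy also leads to a quick win.

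\begin{remark}
If $p\geq2$ and $q\geq2p$, then Breaker can win within six rounds. To see this, let him put $\mathbf{0}$ first in the order and use Lemma~\ref{lemma: merge}(ii) to keep all of Maker's clusters in the whole lattice tidy. Before each of Maker's turns, the cluster of $\mathbf{0}$ has at most four exits, all in the two tiles through $\mathbf{0}$. If she takes none of them, then Breaker deletes them all and wins. Otherwise the cluster gains one of the six other vertices of these tiles. Once it contains all six, Breaker's reply leaves it with no exits.
\end{remark}

Planarity was needed only for the passage to the dual in Theorem~\ref{theorem: maker}, and Breaker's strategy works on other graphs.

\begin{proposition}
Let $d\geq2$. Suppose that the edges of an infinite connected graph can be partitioned into cycles of bounded length so that each vertex lies on exactly $d$ of them. If $q\geq(2d-2)p$, then Breaker can win the $(p,q)$-percolation game on this graph, for any root.
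\end{proposition}

\begin{proof}
Take the cycles as tiles, let $L$ bound their lengths, and use the graph distance. A tidy cluster may now have two exits in each of the $d$ tiles through its anchor. The bound in Lemma~\ref{lemma: merge}(i) becomes $Ls$. The sum in~\eqref{equation: count} becomes $d(s+1)-s$, so the bound in~(ii) becomes $2(d(s+1)-s)-2d=(2d-2)s$. Hence Blocker, answering $r\leq p$ edges by $(2d-2)r$, can separate sets at distance more than $Lp$. Now repeat the proof of Theorem~\ref{theorem: breaker} in the ball of radius $Lp+1$ about the root.
\end{proof}

This applies to $\mathbb{Z}^d$, for which the case $p=1$ appears in~\cite{DMS2}. For each $i$ modulo $d$ and each $x\in\mathbb{Z}^d$ with $x_i$ even and $x_{i+1}$ odd, take a tile of type $i$ with vertices $x$, $x+e_i$, $x+e_i+e_{i+1}$ and $x+e_{i+1}$, where $e_1,\ldots,e_d$ is the standard basis. Each vertex lies on one tile of each type. The edge from $x$ to $x+e_i$ lies in exactly one tile, of type $i$ if $x_i$ is even and of type $i-1$ otherwise.

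Finally, the factor $2$ in Proposition~\ref{proposition: separation} cannot be lowered: by~\cite[Theorem~1.2]{DFR1}, a player claiming $k$ edges per turn can cross an infinite strip of any fixed width against an opponent claiming $2k-1$. To improve Theorem~\ref{theorem: maker}, Maker must therefore do something other than defend a strip. In particular, our argument does not settle the following question from~\cite{DFR2}.

\begin{question}
Let $q\geq2$. Can Maker win the $(2q-1,q)$-percolation game on $\mathbb{Z}^2$?
\end{question}

\begin{thebibliography}{9}
\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
\newblock Biased positional games.
\newblock \emph{Annals of Discrete Mathematics} 2 (1978), 221--229.

\bibitem{DFR1}
A.~N.~Day and V.~Falgas-Ravry.
\newblock Maker--Breaker percolation games I: crossing grids.
\newblock \emph{Combinatorics, Probability and Computing} 30 (2021). arXiv:1810.05190.

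\bibitem{DFR2}
A.~N.~Day and V.~Falgas-Ravry.
\newblock Maker--Breaker percolation games II: escaping to infinity.
\newblock \emph{Journal of Combinatorial Theory, Series B} 151 (2021). arXiv:1907.00210.

\bibitem{DMS1}
V.~Dvo\v{r}\'ak, A.~Mond and V.~Souza.
\newblock The Maker--Breaker percolation game on the square lattice.
\newblock arXiv:2105.12864, 2021.

\bibitem{DMS2}
V.~Dvo\v{r}\'ak, A.~Mond and V.~Souza.
\newblock The Maker--Breaker percolation game on a random board.
\newblock arXiv:2402.17547, 2024.

\bibitem{Lehman}
A.~Lehman.
\newblock A solution of the Shannon switching game.
\newblock \emph{Journal of the Society for Industrial and Applied Mathematics} 12 (1964), 687--725.

\bibitem{Wallwork}
F.~Wallwork.
\newblock Maker-Breaker-crossing-game on the triangular grid-graph.
\newblock arXiv:2201.01348, 2022.
\end{thebibliography}

\end{document}
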